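# A short proof of the Olhede–Wolfe theorem on degree distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olhede and Wolfe showed that in a multiplicative random graph with a smooth weight density, the degree distribution reproduces that density, with an explicit error bound valid at every degree. We give a short, self-contained proof. One integration by parts yields both the error bound and the limits of the point at which the density is evaluated. A sign argument shows that this point is increasing and strictly concave in the degree. No special-function identities, tail inequalities or asymptotic expansions are needed.

## 1. The theorem

Let $\pi_1,\dots,\pi_n$ be independent, with density $f$ on $[0,1]$ and mean $\mu$. Fix $0<\rho\le1$. Given the weights, join each pair $i<j$ independently with probability $\rho\pi_i\pi_j$. Let $d$ be the degree of vertex 1. The case $\rho=1$ is the setting of [OW, Theorem 4.1]. Smaller $\rho$ gives the sparse models of [OW, Section 5] and costs nothing in the proof.

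Put
$$
s=\rho\mu\in(0,1),\qquad \lambda=(n+1)s,\qquad X\sim\operatorname{Binomial}(n,s).
$$
For $0\le k\le n-1$, define
$$
I_k=\mathbb P(X\ge k+1),\qquad
\iota_k=1-(1-s)\frac{\mathbb P(X=k+1)}{\mathbb P(X\ge k+1)},\qquad
x_k=\frac{(k+1)\,\iota_k}{\lambda}.
$$
In [OW], $I_k$ is written as the regularized incomplete beta function $I_s(k+1,n-k)$. The definition shows at once that $\iota_k\in[s,1)$.

**Theorem 1.** Suppose that $f$ is continuous on $[0,1]$ and twice differentiable on $(0,1)$, with $c=\frac12\sup|f''|<\infty$.

**(a) Approximation.** For every $0\le k\le n-1$,
$$
\bigl|\,ns\,\mathbb P(d=k)-f(x_k)I_k\,\bigr|\le \frac{c}{(n+1)s}\,x_kI_k .
$$
If $f$ has no zero on $[0,1]$, then
$$
ns\,\mathbb P(d=k)=f(x_k)I_k\,(1+\varepsilon_k),\qquad |\varepsilon_k|\le\frac{c}{ns\,\min f}.
$$

**(b) Shape.** The sequence $(x_k)$ lies in $(0,1)$, is strictly increasing and is strictly concave. It runs from $x_0<1/\lambda$ to $x_{n-1}=n/(n+1)$.

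**(c) Limits.** We have
$$
1<\frac{(k+1)/\lambda}{x_k}<1+\frac1{\lambda-k-1}\qquad\text{if }k+1<\lambda,
$$
$$
\frac{k+1-\lambda}{k+2-\lambda}<x_k\le\frac{k+1}{k+2}\qquad\text{if }k+1>\lambda.
$$

With $\rho=1$, this contains all of [OW, Theorem 4.1].

- Part (a) gives their relative error $O(1/(n\mu))$, uniformly in $k$.
- Their absolute bound is a strict inequality with $n$ in place of our $n+1$, so it follows from (a) whenever $c>0$. When $c=0$ both sides vanish, and their "$<$" must be read as "$\le$".
- Part (b) is their assertion that $x_k$ is "strictly concave and increasing from 0 to 1".
- Part (c) makes their two limits quantitative. The ratio of $x_k$ to $(k+1)/\lambda$ tends to 1 as soon as $\lambda-k\to\infty$. If $k/\lambda\to\infty$, then $x_k$ approaches $(k+1)/(k+2)$ in the strong sense that $(k+2)(1-x_k)\to1$.

### Previous work

Hald [Hal] approximated binomial mixtures whose mixing density is smooth on the whole unit interval. Here the mixing density is cut off at $s$. Olhede and Wolfe obtained an approximation that remains valid across and beyond this cutoff. Theirs is the only proof of the theorem that I know.

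They write $\mathbb P(d=k)$ as an expectation under a truncated beta law and expand $f$ about the mean. They express the mean and variance through ratios of three incomplete beta functions. The variance is then bounded in a separate lemma (their Lemma A.3), using a recurrence and two further inequalities for those functions. For the assertions about $x_k$, they refer to Hoeffding bounds (their Lemma 2.1) and to expansions of $\iota_k$ that are not carried out. No argument for strict concavity is written down.

### What is new

I keep their idea of expanding $f$ about the mean of the truncated law, in Steps 1 and 3 below. The remaining analysis is replaced by two observations.

1. A single identity, (3) below, bounds a sum of two positive terms by $x_k$. The bound on the first term gives (a). The bound on the second gives the two main inequalities in (c). This removes the incomplete beta calculations, Lemma A.3, the concentration inequalities and the expansions of $\iota_k$.
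2. The second difference of $x_k$ is a negative multiple of the second difference of the truncated densities at their right endpoint. Strict concavity then follows from the sign pattern of a quadratic.

The tools are classical. Step 2 integrates Pearson's differential equation, as Cohen [C] did for truncated laws and as is usual in Stein's method; see [DZ, APP]. The mean formula (2) is known; see [OW] and [Ham, Proposition 3.1]. Step 4 uses the simplest case of the sign-change method [K]. Part (c) amounts to bounds on the ratio of a binomial tail to its first term. Such bounds are well studied (see [ZLH]), and I claim no novelty for them as inequalities.

Section 2 is the entire proof of Theorem 1. Section 3 and the appendix are supplements: they give short proofs of the Poisson corollaries and the central limit theorem in [OW].

## 2. Proof of Theorem 1

### Step 1. The degree probability is an average of $f$

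Let $b_k(t)=\binom{n-1}{k}t^k(1-t)^{n-1-k}$. Given only $\pi_1=u$, the $n-1$ possible edges at vertex 1 are independent, each with probability $su$. Hence
$$
\mathbb P(d=k)=\int_0^1 b_k(su)f(u)\,du .
$$
The function $nb_k$ is the density of the $(k+1)$st smallest of $n$ independent uniform points in $[0,1]$. That point is at most $s$ with probability $I_k$. Therefore
$$
q_k(u)=ns\,b_k(su)/I_k
$$
is a probability density on $[0,1]$. If $U$ has this density, then
$$
ns\,\mathbb P(d=k)=I_k\,\mathbb E f(U).\tag{1}
$$

### Step 2. One integration by parts

Let $H(u)=u(1-su)q_k(u)$. This is a constant multiple of $u^{k+1}(1-su)^{n-k}$, so
$$
H(0)=0,\qquad H'(u)=(k+1-\lambda u)\,q_k(u).
$$
Integrating over $[0,1]$ gives $k+1-\lambda\,\mathbb EU=H(1)=(1-s)q_k(1)$. Since $q_k(1)=(k+1)\mathbb P(X=k+1)/I_k$, this says that $\mathbb EU=x_k$. In particular $0<x_k<1$, and
$$
k+1-\lambda x_k=(1-s)\,q_k(1)>0.\tag{2}
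$$
Now multiply $H'$ by $x_k-u$ and integrate by parts:
$$
\lambda\operatorname{Var}U=\int_0^1(x_k-u)H'(u)\,du=\int_0^1H(u)\,du-(1-x_k)H(1).
$$
That is,
$$
\boxed{\ \lambda\operatorname{Var}U+(1-x_k)(k+1-\lambda x_k)=\mathbb E\bigl[U(1-sU)\bigr]<x_k.\ }\tag{3}
$$
Both terms on the left are positive, so each is less than $x_k$.

### Step 3. Proof of (a)

Taylor's theorem gives
$$
|f(U)-f(x_k)-f'(x_k)(U-x_k)|\le c\,(U-x_k)^2.
$$
Take expectations and use the first term of (3):
$$
|\mathbb Ef(U)-f(x_k)|\le c\operatorname{Var}U\le c\,x_k/\lambda .
$$
By (1), this is the absolute bound. Dividing that bound by $f(x_k)I_k$ gives the relative bound.

### Step 4. Proof of (b)

Let $g$ be continuous on $[0,1]$, not identically zero, with $\int_0^1 g=0$. If $g\ge0$ to the left of some point $t$ and $g\le0$ to its right, then
$$
\int_0^1u\,g(u)\,du=\int_0^1(u-t)\,g(u)\,du<0.\tag{4}
$$

Put $r(u)=u/(1-su)$, which increases strictly from $r(0)=0$. Then $q_{k+1}=A_k\,r\,q_k$ for a constant $A_k>0$. So (4) applies to $q_k-q_{k+1}=(1-A_kr)q_k$, and gives $x_k<x_{k+1}$.

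For concavity, let $1\le k\le n-2$ and set
$$
g=q_{k-1}-2q_k+q_{k+1},\qquad
\Delta=x_{k-1}-2x_k+x_{k+1}=\int_0^1u\,g(u)\,du .
$$
Then $g=q_{k-1}\,Q(r)$, where $Q(z)=1-2A_{k-1}z+A_{k-1}A_kz^2$ is convex and $Q(0)=1$. Taking second differences in (2) gives
$$
\lambda\Delta=-(1-s)\,g(1).
$$
Suppose that $\Delta\ge0$. Then $g(1)\le0$, so $Q(r(1))\le0$. Thus $Q$ is positive from 0 up to its first positive zero and, by convexity, nonpositive from there to $r(1)$. Now (4) gives $\Delta<0$, a contradiction. Hence $(x_k)$ is strictly concave.

Finally, $\iota_0<1$ and $\iota_{n-1}=s$, which give $x_0<1/\lambda$ and $x_{n-1}=n/(n+1)$.

### Step 5. Proof of (c)

Write $a=(k+1)/\lambda$. By Step 2 we have $x_k<\min(1,a)$, and the second term of (3) gives
$$
\lambda(1-x_k)(a-x_k)<x_k .
$$
If $a<1$, replace $1-x_k$ by the smaller number $1-a$. This gives $0<(\lambda-k-1)(a-x_k)<x_k$, which is the first line of (c).

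If $a>1$, replace $a-x_k$ by the smaller number $a-1$. This gives $(k+1-\lambda)(1-x_k)<x_k$, which is the lower bound in the second line.

For the upper bound, note that $q_k(u)/u^k$ is nonincreasing. So $q_k(u)-(k+1)u^k$ either vanishes identically or satisfies the hypotheses of (4). In both cases
$$
x_k\le\int_0^1(k+1)u^{k+1}\,du=\frac{k+1}{k+2}.\qquad\blacksquare
$$

## 3. The sparse corollaries

Section 5 of [OW] takes $\rho=\zeta n^{-2\gamma}$ with $0<\gamma\le\frac12$. Its corollary on polynomial degree growth is already contained in Theorem 1(a). Its two Poisson versions are proved by comparing incomplete beta and gamma functions, and their ratios (Lemmas A.2, A.4 and A.5 there). It is shorter to compare the binomial and Poisson probabilities before integrating.

Let $\nu=ns$ and $Y\sim\operatorname{Poisson}(\nu)$, and put
$$
J_k=\mathbb P(Y\ge k+1),\qquad y_k=\frac{k+1}{\nu}\Bigl(1-\frac{\mathbb P(Y=k+1)}{J_k}\Bigr).
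$$

**Corollary 2.** Let $f$ be as in Theorem 1. If $s\le\frac12$ and $0\le k\le n/2$, then $0<y_k<1$ and
$$
\nu\,\mathbb P(d=k)=e^{\eta}J_k\bigl(f(y_k)+R\bigr),\qquad
|\eta|\le\frac{(k+1+\nu)^2}{n},\qquad |R|\le\frac{c\,y_k}{\nu}.
$$
Here $R$ depends only on $f$, $k$ and $\nu$.

*Proof.* The function $p_k(z)=z^ke^{-z}/k!$ is the density of the $(k+1)$st arrival in a unit-rate Poisson process. Hence $q(u)=\nu p_k(\nu u)/J_k$ is a probability density on $[0,1]$. The function $H(u)=uq(u)$ satisfies
$$
H(0)=0,\qquad H'(u)=(k+1-\nu u)q(u),\qquad H(1)=(k+1)\mathbb P(Y=k+1)/J_k .
$$
The two integrations of Step 2 show that $q$ has mean $y_k$ and variance less than $y_k/\nu$. Step 3 then gives
$$
\nu\int_0^1p_k(\nu u)f(u)\,du=J_k\bigl(f(y_k)+R\bigr),\qquad |R|\le c\,y_k/\nu .
$$

For $0<t\le s$,
$$
\log\frac{b_k(t)}{p_k(nt)}=\sum_{j=1}^k\log\Bigl(1-\frac jn\Bigr)-(k+1)\log(1-t)+n\bigl(t+\log(1-t)\bigr).
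$$
On $[0,\frac12]$ we have $|\log(1-z)|\le2z$ and $|z+\log(1-z)|\le z^2$. So the right side has absolute value at most
$$
\frac{k(k+1)}n+2(k+1)s+ns^2\le\frac{(k+1+\nu)^2}{n}.
$$
Since $f\ge0$, the same bound holds for the logarithm of the ratio of $\int_0^1 b_k(su)f(u)\,du$ to $\int_0^1 p_k(\nu u)f(u)\,du$. $\blacksquare$

When $\min f>0$, this gives both Poisson approximations of [OW].

- **Appreciably sparse case:** $\frac14<\gamma<\frac12$ and $k+1\le\lambda$. Here $\eta=O(n^{1-4\gamma})$ and $R=O(n^{2\gamma-1})$, which are their error terms. They evaluate $f$ at $ny_k/(n+1)$, which changes its value by only $O(1/n)$.
- **Extremely sparse case:** $\gamma=\frac12$. Here $\nu=\mu\zeta$ is fixed, $\eta=O((k+1)^2/n)$, and $|R|/f(y_k)\le c\,y_k/(\mu\zeta\min f)$. Letting $n\to\infty$ with $k$ fixed gives the limiting mixed Poisson law and the same approximation to it, with $\eta=0$.

## Appendix. The central limit theorem

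The central limit theorem [OW, Theorem 3.2] concerns deterministic weights and is independent of Theorem 1. Franke and Wolfe [FW, Theorem B.1] generalized it by the same method. The proof below keeps their use of the Lindeberg and Slutsky theorems. A second-moment bound replaces the auxiliary limit theorem and the stochastic Taylor expansion in [OW, Lemma A.1].

Let $\pi_1,\dots,\pi_n\in[0,1]$ be deterministic, and let edges be independent with probabilities $\pi_j\pi_l$. The weights and the index $i$ may depend on $n$. Write $d_j$ for the degrees, and put
$$
S=\sum_j\pi_j,\qquad S_2=\sum_j\pi_j^2,\qquad m=\pi_iS,\qquad T=\sum_jd_j .
$$

**Proposition 3.** If $\mathbb E d_i\to\infty$ and $\pi_iS_2/S\to0$, then
$$
\frac{d_i/\sqrt T-\pi_i}{\sqrt{\pi_i/S}}\ \Longrightarrow\ N(0,1).
$$
The left side may be defined arbitrarily when $T=0$.

In [OW], $\pi_j=\theta_nj^{-\gamma}$ with $\theta_n\le1$ and $0<\gamma<1$. The second hypothesis then holds automatically, because $\pi_iS_2/S\le\sum_{j\le n}j^{-2\gamma}\big/\sum_{j\le n}j^{-\gamma}\to0$.

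*Proof.* The degree $d_i$ is a sum of independent indicators, with mean $m-\pi_i^2$ and variance $m(1-\pi_iS_2/S)+O(1)$. Thus $S\ge m\to\infty$, and Lindeberg's theorem gives $(d_i-m)/\sqrt m\Rightarrow N(0,1)$.

Since $T$ is twice the number of edges, $\mathbb ET=S^2-S_2$ and $\operatorname{Var}T\le2S^2$. As $S_2\le S$,
$$
\mathbb E(\sqrt T-S)^2\le\frac{\mathbb E(T-S^2)^2}{S^2}\le\frac{2S^2+S_2^2}{S^2}\le3 .
$$
Hence $\sqrt T/S\to1$ and $\sqrt{\pi_i/S}\,(\sqrt T-S)\to0$ in probability. Apply Slutsky's theorem to the identity, valid when $T>0$,
$$
\frac{d_i/\sqrt T-\pi_i}{\sqrt{\pi_i/S}}
=\frac S{\sqrt T}\left(\frac{d_i-m}{\sqrt m}-\sqrt{\frac{\pi_i}S}\,\bigl(\sqrt T-S\bigr)\right).\qquad\blacksquare
$$
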